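\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bun}{Bun}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calh}{\mathcal{H}}
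\newcommand{\caly}{\mathcal{Y}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\QM}{\mathit{QM}}

\begin{document}

\title[Small resolutions of spaces of quasi-maps]
{On small resolutions of the spaces of quasi-maps to flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple group $G$ and every degree, we decide whether Drinfeld's compactification of the space of maps $\PP^1\to G/B$ has a projective small resolution. Outside type $A$, one exists exactly when the degree does not dominate an explicit degree supported on the multiple edge or on the subdiagram $D_4$. In that range we construct the resolutions as moduli spaces. As a consequence, Laumon's small resolution has no projective analogue for any other type, on any curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple algebraic group over $\C$, with Borel subgroup $B$ and Dynkin diagram $I$. The fundamental representations $V_i$, $i\in I$, embed $G/B$ in $\prod_i\PP(V_i)$. A morphism $\PP^1\to G/B$ of degree $\beta=(\beta_i)\in\N^I$ is thus given by nowhere vanishing sections $s_i\in V_i\otimes H^0(\calo_{\PP^1}(\beta_i))$, each up to a scalar. If we allow the $s_i$ to have finitely many zeros, we obtain Drinfeld's compactification $\QM_\beta$, the space of quasi-maps. It is a normal projective variety \cite{BF}, and it is usually singular.

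For $G=\SL_n$, Laumon \cite{La} compactified the same space smoothly by flags of subsheaves of $\calo_{\PP^1}^{\oplus n}$. Kuznetsov \cite{Ku} proved that Laumon's space is a small resolution of $\QM_\beta$, and deduced the stalks of the intersection complex.

For general $G$, these stalks were computed in \cite{FFKM}, \cite{BFGM} without a small resolution. Stable maps give a resolution by a smooth stack for every $G$ (see \cite{BF}, \cite{Ca}), but it has exceptional divisors. This leaves the question whether Laumon's resolution has an analogue for the other groups. We know of no proof in either direction in the literature. Here we answer the question for projective resolutions, degree by degree.

\begin{defn}
A \emph{resolution} of a normal variety $X$ is a projective birational morphism $f:Y\to X$ with $Y$ smooth. It is \emph{small} if $\{x\mid\dim f^{-1}(x)\ge k\}$ has codimension greater than $2k$ for each $k\ge1$. It is \emph{weakly small} if it contracts no divisor. A small resolution is weakly small.
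\end{defn}

Let $\epsilon_i$ be the standard basis of $\N^I$, and order $\N^I$ componentwise. In a simply laced root system we regard all roots as long.

\begin{defn}
For $G$ not of type $A$, the \emph{critical degree} $\kappa\in\N^I$ is defined as follows.
\begin{itemize}
\item[i)] In types $D$ and $E$, let $i_0$ be the trivalent vertex and $i_1,i_2,i_3$ its neighbors. Then $\kappa=2(\epsilon_{i_0}+\epsilon_{i_1}+\epsilon_{i_2}+\epsilon_{i_3})$.
\item[ii)] In types $B,C,F,G$, let $l$ and $o$ be the ends of the multiple edge, the simple root at $l$ being long. Then $\kappa=2\epsilon_l+\epsilon_o$.
\end{itemize}
\end{defn}

For example, for $G=\mathrm{Sp}_4$ the critical degree is that of a curve which has degree one in $\PP^3$ and degree two in the Lagrangian Grassmannian.

\begin{thm}\label{main}
Assume that $G$ is not of type $A$, and let $\beta\in\N^I$. The following are equivalent.
\begin{enumerate}
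\item $\QM_\beta$ has a small resolution.
\item $\QM_\beta$ has a weakly small resolution.
\item $\beta\not\ge\kappa$.
\end{enumerate}
The same holds for the zastava space $Z_\beta\subset\QM_\beta$ of based quasi-maps.
\end{thm}

The existence part comes from the following construction. It gives, for instance, a small resolution for $D_4$ in the degree of the highest coroot, and for $G_2$ in infinitely many degrees of full support.

\begin{thm}\label{thm_construction}
Let $j\in I$ be a vertex with a long simple root such that all components of $I\setminus\{j\}$ are of type $A$. If $\beta_j=1$, then $Z_\beta$ has a small resolution which is a line bundle over a moduli space of flags of subsheaves in Hecke modifications of trivial bundles.
\end{thm}

Our obstruction is local in the \'etale topology of the curve. Hence it also applies to Drinfeld's stack $\overline{\Bun}_B$ of generalized $B$-bundles \cite{BG}.

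\begin{cor}\label{cor_Bun}
Assume that $G$ is not of type $A$. For any smooth projective curve, there is no representable projective birational morphism from a smooth stack to $\overline{\Bun}_B$ which contracts no divisor.
\end{cor}

For the non-existence, we show that a weakly small resolution of $Z_\beta$ must contain one of finitely many explicit affine schemes $U_{\beta,j}$ as an open subset. We then prove that all of them are singular for $\beta=\kappa$.

\begin{rem}
Several ingredients have earlier sources. The coordinates on $Z_\beta$ are those of \cite{FKMM}, and the models of rank two in Lemma \ref{lem_rank2} were described by equations in \cite{BDF}. The technique of identifying a ring of functions by working in codimension one over the configuration space is that of \cite{BFN}. The varieties of matrices in Section \ref{sec_sing} are instances of the deformed slices studied there. The use of Hecke modifications of a Levi bundle in Theorem \ref{thm_construction} follows the parabolic compactifications of \cite{BG}. We do not treat non-projective resolutions.
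\end{rem}

Section \ref{sec_zastava} collects the known facts that we need. Theorem \ref{thm_construction} is proved in Section \ref{sec_construction}. In Section \ref{sec_div} we list the divisors on $Z_\beta$ and introduce $U_{\beta,j}$. Section \ref{sec_sing} finds the singularities of $U_{\beta,j}$ and ends with the proofs of Theorem \ref{main} and Corollary \ref{cor_Bun}. The ground field is always $\C$.

\section{Zastava spaces}\label{sec_zastava}

Let $\alpha_i$ be the simple roots, $x_i^{\pm}\in\mathfrak g$ the Chevalley generators, and $v_i\in V_i$ highest weight vectors. Let $N$ be the subgroup generated by the $\exp(\C x_i^-)$. For adjacent vertices $i,k$ set $m_{ik}=-\langle\alpha_i,\alpha_k^\vee\rangle$. Thus $m_{ik}=1$ if $\alpha_k$ is long. We write $|\beta|=\sum\beta_i$.

The \emph{zastava space} $Z_\beta$ is the affine variety of tuples $s=(s_i)$ with
\[
s_i=z^{\beta_i}v_i+(\text{lower terms})\in V_i[z]
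\]
such that $([s_i(z)])_i\in G/B$ for general $z$. Let $Q_i$ and $R_i$ be the coefficients of $v_i$ and of $x_i^-v_i$ in $s_i$. Then $Q_i$ is monic of degree $\beta_i$, $\deg R_i<\beta_i$, and
\[
s_i=Q_i\,uv_i
\]
for a unique $u\in N(\C(z))$ with $u(\infty)=1$.

Let $A_\beta\cong\A^{|\beta|}$ be the space of tuples of monic polynomials of degrees $\beta_i$. Its \emph{origin} is $(z^{\beta_i})_i$. Define $\pi:Z_\beta\to A_\beta$ by $\pi(s)=(Q_i)$. For $\beta=\beta'+\beta''$, the subscript ``disj'' indicates the locus over those $(Q',Q'')\in A_{\beta'}\times A_{\beta''}$ for which $\prod Q_i'$ and $\prod Q_i''$ are coprime. The multiplication map $(A_{\beta'}\times A_{\beta''})_{\rm disj}\to A_\beta$ is \'etale.

\begin{thm}[\cite{FM}, \cite{BFGM}; \cite{BF} for normality]\label{thm_known}\leavevmode
\begin{enumerate}
\item $Z_\beta$ is irreducible and normal of dimension $2|\beta|$. The fibers of $\pi$ have dimension at most $|\beta|$.
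\item There is a factorization isomorphism
\[
(Z_{\beta'}\times Z_{\beta''})_{\rm disj}\cong Z_\beta\times_{A_\beta}(A_{\beta'}\times A_{\beta''})_{\rm disj}.
\]
It sends $(u',u'')$ to the element $u$ for which $u(u')^{-1}$ is regular at the roots of the $Q'_i$ and $u(u'')^{-1}$ is regular at the roots of the $Q''_i$.
\end{enumerate}
\end{thm}

The coefficient of $x_i^-v_i$ in $uv_i$ is an additive character of $N$. Comparing polar parts, we get
\begin{equation}\label{eq_add}
R_i/Q_i=R_i'/Q_i'+R_i''/Q_i''
\end{equation}
under factorization. Also, $s_i$ has a zero if and only if $s_i'$ or $s_i''$ has one.

Let $\partial_i\subset Z_\beta$ be the locus where $s_i$ has a zero. It is empty if $\beta_i=0$. Otherwise it is the image of a finite morphism $\A^1\times Z_{\beta-\epsilon_i}\to Z_\beta$, hence a prime divisor. The complement $Z_\beta^\circ=Z_\beta\setminus\bigcup\partial_i$ is the space of based morphisms.

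\begin{rem}\label{rem_Levi}
Let $M$ be the derived group of the Levi subgroup with diagram $I\setminus\{j\}$. If $\beta_j=0$, then $u$ fixes $v_j$ and so takes values in $M$. Hence $Z_\beta$ is a zastava space for $M$. Repeating this, we see that $Z_\beta$ is the product of the zastava spaces attached to the connected components of the support of $\beta$.
\end{rem}

\begin{thm}[\cite{La}, \cite{Ku}]\label{thm_LK}\leavevmode
\begin{enumerate}
\item The stack of chains $W_1\subset\dots\subset W_n$ of locally free sheaves on $\PP^1$, with $W_i$ of rank $i$ and of prescribed degree, is smooth and irreducible.
\item Let $F_1\subset\dots\subset F_{n-1}$ be a full flag of subbundles in a bundle of rank $n$. Let $x\in\PP^1$ and $0\ne\gamma\in\N^{n-1}$. The chains $W_1\subset\dots\subset W_{n-1}$ such that $W_i\subset F_i$, with $F_i/W_i$ of length $\gamma_i$ and supported at $x$, form a variety of dimension at most $|\gamma|-1$.
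\item For $G=\SL_n$, every $\QM_\beta$ has a small resolution.
\end{enumerate}
\end{thm}

The stack in (1) is open in an iterated vector bundle stack over a product of stacks of coherent sheaves, which parametrize the $W_i/W_{i-1}$. The variety in (2) depends only on the formal neighborhood of $x$, so the ambient bundle plays no role.

We often use the following consequence of generic smoothness. If $X\to T$ is a dominant morphism of varieties, then a (weakly) small resolution of $X$ restricts to a (weakly) small resolution of a general fiber.

\begin{lem}\label{lem_QM}
$\QM_\beta$ has a (weakly) small resolution if and only if $Z_\beta$ does.
\end{lem}

\begin{proof}
The quasi-maps which have no zero at $\infty$ and send $\infty$ to the open $N$-orbit form an open subset $U\cong N\times Z_\beta$. Restriction to a general fiber of $U\to N$ proves one direction.

Conversely, let $f:Y\to U$ be a (weakly) small resolution. Let $D$ be a Weil divisor on $\QM_\beta$ extending the pushforward of an $f$-ample divisor, and set $\mathcal R=\bigoplus_{k\ge0}\calo(kD)$. Then $Y=\Proj_U\mathcal R|_U$. The connected linear group $G\times\SL_2$ acts trivially on $\Cl(\QM_\beta)$, and the translates of $U$ cover $\QM_\beta$. Hence $\mathcal R$ is finitely generated, and $\Proj\mathcal R\to\QM_\beta$ is isomorphic to $f$ over each translate.
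\end{proof}

\section{Construction of small resolutions}\label{sec_construction}

In this section $j$ and $\beta$ are as in Theorem \ref{thm_construction}, and $\beta'=\beta-\epsilon_j$. The group $M$ of Remark \ref{rem_Levi} has one factor $\SL(H)$ for each component of $I\setminus\{j\}$. Let $e_1,\dots,e_n$ be the standard basis of $H$, and number the vertices of the component by $1,\dots,n-1$. Exactly one of them, say $o$, is adjacent to $j$. The $M$-submodule of $V_i$ generated by $v_i$ is $\bigwedge^iH$, with $v_i=e_1\wedge\dots\wedge e_i$. We suppress the index of the component, so that the data $\Lambda,W_\bullet,F_\bullet$ below are given for every component.

The vector $x_j^-\in\mathfrak g$ is a highest weight vector for $M$. Its weight pairs nontrivially with $\alpha_i^\vee$, $i\ne j$, exactly when $i$ is adjacent to $j$. Hence the $M$-orbit of the line $\C x_j^-$ is
\[
\G=\prod\Gr(o,H),
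\]
the product being over the components. Write $\ell_\Lambda$ for the line corresponding to $\Lambda\in\G$. It lies in the irreducible $M$-module $\mathfrak g_{-1}$ generated by $x_j^-$, and $\ell_\Lambda=\C x_j^-$ for $\Lambda=\langle e_1,\dots,e_o\rangle$. For $w\in\A^1$ set
\[
\calh_{w,\Lambda}=\ker\bigl(H\otimes\calo_{\PP^1}\to(H/\Lambda)\otimes\C_w\bigr)\cong\calo^{\oplus o}\oplus\calo(-1)^{\oplus n-o}.
\]
We write $a_+=\max(a,0)$.

\begin{defn}
Let $\caly$ be the moduli space of triples $(w,\Lambda,W_\bullet)$, where $(w,\Lambda)\in\A^1\times\G$ and $W_1\subset\dots\subset W_{n-1}\subset\calh_{w,\Lambda}$ are subsheaves such that
\begin{itemize}
\item[i)] $W_i$ has rank $i$ and degree $-\beta_i-(i-o)_+$,
\item[ii)] the image of $W_i|_\infty\to H$ is $\langle e_1,\dots,e_i\rangle$.
\end{itemize}
Let $Y\to\caly$ be the line bundle whose fiber consists of the vectors $\xi\in\ell_\Lambda$.
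\end{defn}

We stratify $\caly$. Let $F_i$ be the saturation of $W_i$ in $H\otimes\calo_{\PP^1}$, and set
\[
\eta_i=\min(i,o)-\dim(F_i|_w\cap\Lambda),\qquad
\gamma_i=\operatorname{length}\bigl((F_i\cap\calh_{w,\Lambda})/W_i\bigr).
\]
Let $\caly_{\eta,\gamma}$ be the locally closed subset on which these numbers are fixed.

\begin{lem}\label{lem_smooth}
We have $\dim\caly_{\eta,\gamma}\le2|\beta|-1-|\eta|-|\gamma|$. The variety $Y$ is smooth and irreducible of dimension $2|\beta|$.
\end{lem}

\begin{proof}
The subsheaf $F_i\cap\calh_{w,\Lambda}$ has colength $\eta_i+(i-o)_+$ in $F_i$. So $F_\bullet$ is a point of $Z^\circ_{\beta'-\eta-\gamma}$. For fixed $F_\bullet$ and $w$, the $\Lambda$ with given $\eta$ form a Schubert cell of dimension $|\eta|$, if there are any. For fixed $F_\bullet,w,\Lambda$, Theorem \ref{thm_LK} (2) shows that the $W_\bullet$ whose torsion quotients are supported at $r$ given points move in dimension at most $|\gamma|-r$. Letting the points vary, we get at most $|\gamma|$ parameters. Thus
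\[
\dim\caly_{\eta,\gamma}\le2(|\beta|-1-|\eta|-|\gamma|)+1+|\eta|+|\gamma|,
\]
which is the first claim. Moreover $\caly_{0,0}\cong\A^1\times Z^\circ_{\beta'}$, so $\dim Y=2|\beta|$.

Let $\caly'$ be the relative flag Quot scheme over $\A^1\times\G$ defined by i) alone. The bundle $\calh=\calh_{w,\Lambda}$ is rigid. So the condition $W_n\cong\calh$ defines an open substack of the stack in Theorem \ref{thm_LK} (1). This substack is the quotient of the flag Quot scheme of $\calh$ by the smooth connected group $\operatorname{Aut}\calh$. Hence the fibers of $\caly'\to\A^1\times\G$ are smooth and irreducible. The base is homogeneous under translations and $M$, so $\caly'$ is smooth and irreducible.

Evaluation at $\infty$ maps an open subset of $\caly'$ equivariantly to the flag variety of $M$, and $\caly$ is a fiber. Since Borel subgroups are connected, $\caly$ is smooth and irreducible.
\end{proof}

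The map $\det W_i\to\bigwedge^iH\otimes\calo_{\PP^1}$ is given by a unique polynomial vector with leading coefficient $v_i$. This vector is divisible by $(z-w)^{(i-o)_+}$. Let $\sigma_i$ be the quotient. Then $\sigma=(\sigma_i)$ is a point of $Z_{\beta'}$.

\begin{lem}\label{lem_map}
The formulas
\[
s_j=(z-w)v_j+\xi v_j,\qquad s_i=\exp\Bigl(\frac{\xi}{z-w}\Bigr)\sigma_i\quad(i\ne j)
\]
define a projective morphism $f:Y\to Z_\beta$. Its fibers are those of the map $(w,\Lambda,W_\bullet,\xi)\mapsto(w,\xi,\sigma)$.
\end{lem}

\begin{proof}
We first show that $s_i$ is a polynomial. This uses only the inclusion $W_i\subset\calh_{w,\Lambda}$, so we may act by $M$ and assume that $\Lambda=\langle e_1,\dots,e_o\rangle$ and $\xi\in\C x_j^-$. For a subset $T\subset\{1,\dots,n\}$ with $i$ elements, let $e_T\in\bigwedge^iH$ be the corresponding basis vector, and put
\[
k(T)=|T\setminus\{1,\dots,o\}|-(i-o)_+.
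\]
The coefficient of $e_T$ in $\sigma_i$ is divisible by $(z-w)^{k(T)}$. On the other hand, $k(T)$ is the multiplicity of $\alpha_o$ in the difference of the weights of $v_i$ and $e_T$. Since $m_{oj}=1$, the coroot $\alpha_j^\vee$ acts on $e_T$ by $k(T)$. As $x_j^+e_T=0$, we get $(x_j^-)^{k(T)+1}e_T=0$. So $s_i$ has no pole.

Write $\sigma_i=Q_iu'v_i$ with $u'\in(N\cap M)(\C(z))$, and put $u=\exp(\xi/(z-w))u'$. Since $u'v_j=v_j$ and $\xi^2v_j=0$, we have $s_i=Q_iuv_i$ for all $i\in I$, with $Q_j=z-w$. Thus $s\in Z_\beta$.

The map $\xi\mapsto\xi v_j$ is injective on $\mathfrak g_{-1}$, and $\sigma_i$ is the component of $s_i$ in $\bigwedge^iH$. Hence the morphism $(w,\xi,\sigma):Y\to\A^1\times\mathfrak g_{-1}\times Z_{\beta'}$ factors through $f$ and has the same fibers. It is projective. Indeed, $Y$ is closed in $\caly\times\mathfrak g_{-1}$, and $\caly$ is the preimage of $\A^1\times Z_{\beta'}$ under the projective morphism from $\caly'$ to the product of $\A^1$ with the space of quasi-maps for $M$. Therefore $f$ is projective.
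\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_construction}]
The morphism $f$ is injective on the dense open subset lying over $\caly_{0,0}$. Since $\dim Y=\dim Z_\beta$, it is a resolution.

For a locally closed subset $S\subset Y$, let $k_S$ be the largest dimension of a fiber of $f|_S$. The locus over which $f|_S$ has fibers of dimension at least $k$ has dimension at most $\dim S-k$. So it suffices to cover $Y$ by finitely many $S$ with $k_S=0$ or $\dim S+k_S<2|\beta|$.

Let $S$ be the locus $\xi\ne0$ over $\caly_{\eta,\gamma}$. Then $\dim S\le2|\beta|-|\gamma|$. The image of a point determines $w$, $\Lambda$, $F_\bullet$ and the subsheaves $\det W_i$. Hence $k_S=0$ if $\gamma=0$, and $k_S\le|\gamma|-1$ otherwise, by Theorem \ref{thm_LK} (2).

Let $S$ be the locus $\xi=0$ over $\caly_{\eta,\gamma}$. Then $\dim S\le2|\beta|-1-|\eta|-|\gamma|$. The image of a point determines $w$ and $F_\bullet$, so $k_S\le|\eta|+|\gamma|$ by the proof of Lemma \ref{lem_smooth}. The required condition holds in both cases.
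\end{proof}

\section{Divisors on $Z_\beta$}\label{sec_div}

Let $P_\beta=A_\beta\times\A^{|\beta|}$ be the affine space of all tuples $(Q_i,R_i)$ with $\deg R_i<\beta_i$, and let $\rho:Z_\beta\to P_\beta$ be the natural morphism. For $G=\SL_2$ it is an isomorphism. By Remark \ref{rem_Levi}, it is an isomorphism whenever no two vertices of the support of $\beta$ are adjacent.

\begin{lem}\label{lem_rank2}
Let $l,o$ be adjacent vertices with $m_{ol}=1$, and set $m=m_{lo}$. Then $Z_{\epsilon_l+\epsilon_o}$ has the small resolution
\[
Y=\A^1\times\{(t_0,t_1,\lambda,\mu)\mid(t_0,t_1)\ne0\}/\C^\times,
\]
where $\C^\times$ acts with weights $(1,1,-1,-m)$. If $Q_l=z-w_l$ and $Q_o=z-w_o$, then $w_l$ is the coordinate on $\A^1$, and
\[
w_l-w_o=\lambda t_0,\qquad R_o=\lambda t_1,\qquad R_l=\mu t_0^m.
\]
The divisor $\partial_l$ corresponds to $\{\mu=0\}$.
\end{lem}

\begin{proof}
Apply Section \ref{sec_construction} to the group with diagram $\{l,o\}$ and $j=l$. Write $\Lambda=\C(t_0e_1+t_1e_2)$. The subsheaf $W_1$ is given by $\sigma=(z-w_o)e_1+R_oe_2$, subject to $\sigma(w_l)=\lambda(t_0e_1+t_1e_2)$. Moreover $\mathfrak g_{-1}=\Sym^mH$, with $x_l^-=e_1^m$ and $\xi=\mu(t_0e_1+t_1e_2)^m$.
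\end{proof}

Let $i,k$ be adjacent vertices in the support of $\beta$. Let $\Delta_{ik}\subset A_\beta$ be the prime divisor defined by the resultant $\Res(Q_i,Q_k)$. Define a rational map
\[
\rho_{ik}:Z_\beta\dashrightarrow P_\beta
\]
like $\rho$, except that $R_i$ is replaced by the polynomial $R_i'$ of degree less than $\beta_i$ with
\begin{equation}\label{eq_twist}
R_i\equiv Q_k^{m_{ik}}R_i'\pmod{Q_i}.
\end{equation}

\begin{prop}\label{prop_div}\leavevmode
\begin{enumerate}
\item The morphism $\rho$ is birational. It identifies the prime divisors of $Z_\beta$ and of $P_\beta$ which do not lie over any $\Delta_{ik}$.
\item Exactly two prime divisors $E_{ik},E_{ki}$ of $Z_\beta$ lie over $\Delta_{ik}$. The map $\rho_{ik}$ is an isomorphism at the generic point of $E_{ik}$, and takes $E_{ik}$ to $\Delta_{ik}\times\A^{|\beta|}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm_known} (1), we may remove a subset of codimension two from $A_\beta$. So we may assume that at most two of the $|\beta|$ roots of $\prod Q_i$ coincide. After an \'etale base change, $Z_\beta$ is then a product of zastava spaces $Z_\gamma$ with $|\gamma|\le2$. By (\ref{eq_add}), $\rho$ is the product of the corresponding maps. This proves (1).

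Near a general point of $\Delta_{ik}$, one factor is $Z_{\epsilon_i+\epsilon_k}$ and the others have $|\gamma|=1$. There (\ref{eq_twist}) differs from the same substitution on that factor only by units of the base. So we may assume that $\beta=\epsilon_l+\epsilon_o$ as in Lemma \ref{lem_rank2}. The divisor of $\delta=w_l-w_o$ has the two components $E_{ol}=\{\lambda=0\}$ and $E_{lo}=\{t_0=0\}$. On the chart $t_0=1$, the functions $w_l,\delta,R_o/\delta,R_l$ are coordinates. On the chart $\lambda=1$, so are $w_l,\delta,R_o,R_l/\delta^m$. This proves (2).
\end{proof}

It follows that
\begin{equation}\label{eq_rel}
\operatorname{div}\Res(Q_i,Q_k)=E_{ik}+E_{ki},\qquad
\operatorname{div}\Res(Q_i,R_i)=\partial_i+\sum_km_{ik}E_{ik}.
\end{equation}
Here $\Res(Q_i,R_i)$ is the product of the values of $R_i$ at the roots of $Q_i$, and $k$ runs over the neighbors of $i$ in the support of $\beta$.

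\begin{defn}
For $j\in I$, set
\[
X_{\beta,j}=Z_\beta\setminus\bigcup_{i\ne j}\partial_i,\qquad U_{\beta,j}=\Spec\Gamma(X_{\beta,j},\calo).
\]
We call $U_{\beta,j}$ \emph{smooth} if it is smooth and of finite type over $\C$.
\end{defn}

The formation of $U_{\beta,j}$ commutes with flat base change on $A_\beta$.

\begin{prop}\label{prop_chart}
Let $\beta\ne0$, and let $S\to A_\beta$ be an \'etale morphism whose image contains the origin. If $Z_S=Z_\beta\times_{A_\beta}S$ has a weakly small resolution $f:Y\to Z_S$, then $U_{\beta,j}$ is smooth for some $j$ with $\beta_j>0$.
\end{prop}

\begin{proof}
The normalization $\A^1\times A_{\beta-\epsilon_i-\epsilon_k}$ of $\Delta_{ik}$ has a single point over the origin. So, after shrinking $S$ around a point over the origin, we may assume that $S$ is affine and irreducible and that the preimage of each $\Delta_{ik}$ is irreducible. We keep the names $E_{ik},\partial_i$ for the pullbacks to $Z_S$ and for their strict transforms on $Y$. By Proposition \ref{prop_div}, the $E_{ik}$ remain prime, and all other prime divisors of $Z_S$ are divisors of $S\times\A^{|\beta|}$. Hence $\Pic Y=\Cl Z_S$ is generated by $\Pic S$ and the $E_{ik}$.

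Choose integers $c_i>0$ with $c_im_{ik}=c_km_{ki}$ for all edges. The support of $\beta$ is a forest. Given an edge $\{i,k\}$ in it, let $J$ be the component containing $i$ after this edge is deleted. Then (\ref{eq_rel}) gives
\[
\sum_hc_h\partial_h\sim0,\qquad\sum_{h\in J}c_h\partial_h\sim-c_im_{ik}E_{ik}.
\]
Thus there is an $f$-ample $\Q$-divisor of the form $\sum a_h\partial_h$, the sum being over the support of $\beta$. All $\partial_h$ are Cartier on $Y$, so we can perturb the $a_h$ and make the ratios $a_h/c_h$ distinct. Let $j$ give the smallest ratio. Subtracting $(a_j/c_j)\sum c_h\partial_h$, we obtain an effective $f$-ample $\Q$-divisor with support $\bigcup_{h\ne j}\partial_h$.

Since $Y$ is projective over an affine variety, $Y\setminus\bigcup_{h\ne j}\partial_h$ is affine. It has the same prime divisors as $X_{\beta,j}\times_{A_\beta}S$, and hence the same regular functions. So it equals $U_{\beta,j}\times_{A_\beta}S$. Therefore $U_{\beta,j}$ is smooth above a neighborhood of the origin. The dilations $s_i(z)\mapsto t^{\beta_i}s_i(z/t)$ act on $X_{\beta,j}$, and the translates of this neighborhood cover $A_\beta$. The proposition follows.
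\end{proof}

\begin{lem}\label{lem_descend}
If $U_{\beta,j}$ is smooth and $\gamma\le\beta$, then $U_{\gamma,j}$ is smooth.
\end{lem}

\begin{proof}
Let $S\subset(A_\gamma\times A_{\beta-\gamma})_{\rm disj}$ be the affine open subset on which the $|\beta-\gamma|$ roots of the second tuple are distinct. Set $S'=S\times_{A_{\beta-\gamma}}X_{\beta-\gamma,j}$. By factorization, $S'\to S$ is \'etale locally a product of copies of $\A^1$ and $\A^1\setminus\{0\}$. So $S'$ is affine, and smooth and surjective over $A_\gamma$. Factorization also gives
\[
X_{\beta,j}\times_{A_\beta}S\cong X_{\gamma,j}\times_{A_\gamma}S'.
\]
Taking global functions, we see that $U_{\gamma,j}\times_{A_\gamma}S'$ is smooth. The lemma follows by descent.
\end{proof}

\section{Singularities of $U_{\beta,j}$}\label{sec_sing}

We show that $U_{\gamma,j}$ is not smooth in four cases.

\begin{lem}\label{lem_short}
If $l,o$ are adjacent and $m=m_{lo}\ge2$, then $U_{\epsilon_l+\epsilon_o,o}$ is not smooth.
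\end{lem}

\begin{proof}
By Lemma \ref{lem_rank2}, its coordinate ring is the ring of functions on $\{\mu\ne0\}\subset Y$. Hence it is the product of $\A^1$ with the cyclic quotient singularity $\frac1m(1,1,-1)$.
\end{proof}

In the other three cases $\alpha_j$ is long and $\gamma_j=2$. Put $\gamma'=\gamma-2\epsilon_j$, and write $Q=Q_j=z^2-pz+q$. Let $A\cong\A^2$ be the space of such $Q$, and set
\[
T=A\times Z^\circ_{\gamma'}.
\]
By Proposition \ref{prop_div}, the field $\C(Z_\gamma)$ is obtained from $\C(T)$ by adjoining the two coefficients of $R_j$ as independent variables.

Let $k$ be a neighbor of $j$ in the support of $\gamma$. Let $D_k\subset T$ be the prime divisor $\Res(Q,Q_k)=0$. We also define a valuation $\nu_k$ of $\C(T)$. In the coordinates $Q,(Q_i,R_i)_{i\ne j}$, replace $R_k$ by $R_k'$, where
\[
R_k\equiv QR_k'\pmod{Q_k}.
\]
Then $\nu_k$ is the order of vanishing along $\Res(Q,Q_k)=0$ in the affine space with the new coordinates.

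\begin{lem}\label{lem_graded}
We have $\Gamma(X_{\gamma,j},\calo)=\bigoplus_{d\ge0}O_d$, where $O_d$ consists of the forms $\varphi$ of degree $d$ in the coefficients of $R_j$, over $\C(T)$, with the following properties.
\begin{itemize}
\item[i)] The coefficients of $\varphi$ have no pole along any $\nu_k$, nor along any prime divisor of $T$ other than the $D_k$.
\item[ii)] For each $k$, after the substitution $R_j\equiv Q_k^{m_{jk}}R_j'\pmod Q$, the coefficients of $\varphi$ have no pole along $D_k$.
\end{itemize}
In particular, $O_0=\{\varphi\in\calo(T)\mid\nu_k(\varphi)\ge0\text{ for all }k\}$. If $U_{\gamma,j}$ is smooth, then $\Spec O_0$ is smooth and $O_1$ is a projective $O_0$-module.
\end{lem}

\begin{proof}
We go through the list of divisors in Proposition \ref{prop_div}. A rational function has no pole along the divisors of $P_\gamma$ which dominate $A\times P_{\gamma'}$ if and only if it is a polynomial in the coefficients of $R_j$ over $\C(T)$. Along each of the other divisors of $X_{\gamma,j}$, except the $E_{jk}$, the order of such a polynomial is the minimum of the orders of its coefficients for a valuation of $\C(T)$. For $E_{kj}$ this valuation is $\nu_k$, because $m_{kj}=1$. The remaining valuations which occur are the prime divisors of $T$ other than the $D_k$, by Proposition \ref{prop_div} for $\gamma'$. Along $E_{jk}$ the same description holds with $R_j'$ and $D_k$. These conditions hold for a polynomial if and only if they hold for its homogeneous parts. This proves the description of the $O_d$.

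The grading defines an action of $\C^\times$ with fixed scheme $\Spec O_0$. If $U_{\gamma,j}$ is smooth, then so is the fixed scheme \cite{Iv}. Its conormal module is then projective, and $O_1$ is a direct summand of it.
\end{proof}

\begin{lem}\label{lem_long}
If $j,o$ are adjacent and $m=m_{jo}\ge2$, then $U_{2\epsilon_j+\epsilon_o,j}$ is not smooth.
\end{lem}

\begin{proof}
Write $Q_o=z-w$ and $R_o=y$, so that $T=\{(Q,w,y)\mid y\ne0\}$. The affine space
\[
F=\{(Q,w,y,t)\mid yt=Q(w)\}\cong\A^4
\]
is the union of $T$ and the prime divisor $\{y=0\}$. This divisor has the valuation $\nu_o$, since $R_o'=1/t$. Hence $O_0=\calo(F)$. The closure of $D_o$ is $\{t=0\}$.

Let $\widetilde F=\Spec\calo(F)[z]/(Q)$. With $z'=p-z$ we have
\[
\widetilde F=\{yt=(w-z)(w-z')\}\subset\A^5,
\]
which is normal. Let $\langle h,R\rangle$ be the coefficient of $z$ in the remainder of $hR$ modulo $Q$. This is a perfect pairing on $K[z]/(Q)$ for any $\calo(F)$-algebra $K$. So every linear form in $R_j$ over $\C(F)$ is $\langle h,R_j\rangle$ for a unique $h\in\C(\widetilde F)$.

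Condition i) of Lemma \ref{lem_graded} says that $h$ is regular outside $\{t=0\}$. Condition ii) says that $(z-w)^mh$ is regular along the two components of $\{t=0\}\subset\widetilde F$. Therefore
\[
O_1\cong\Gamma\bigl(\widetilde F,\calo(m\Pi)\bigr),\qquad\Pi=\{t=z-w=0\}.
\]

Now $\calo(\widetilde F)$ is the part of weight zero of $\C[w,a_0,a_1,b_0,b_1]$ for the weights $(0,1,1,-1,-1)$, by
\[
y=a_0b_0,\quad t=a_1b_1,\quad w-z=a_1b_0,\quad w-z'=a_0b_1.
\]
Here $\Pi=\{a_1=0\}$, so $O_1$ is isomorphic to the part of weight $m$. At the origin this module is minimally generated over $\calo(\widetilde F)$ by the $m+1\ge3$ monomials of degree $m$ in $a_0,a_1$. It has rank two over $\calo(F)$, so it is not projective over $\calo(F)$.
\end{proof}

\begin{lem}\label{lem_center}
If $1,j,2$ are the consecutive vertices of a subdiagram $A_3$ of a simply laced diagram, then $U_{\epsilon_1+2\epsilon_j+\epsilon_2,j}$ is not smooth.
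\end{lem}

\begin{proof}
Write $Q_k=z-w_k$ and $R_k=y_k$ for $k=1,2$. Consider
\[
F=\{y_1t_1=Q(w_1),\ y_2t_2=Q(w_2)\}.
\]
Eliminating $q$, we identify $F$ with the normal singular quadric
\[
y_1t_1-y_2t_2=(w_1-w_2)(w_1+w_2-p)
\]
of rank six in $\A^7$. The open subset $\{y_1y_2\ne0\}$ is $T$. Its complement consists of the two prime divisors $\{y_k=0\}$, whose valuations are $\nu_1,\nu_2$ as in the previous proof. Hence $\Spec O_0=F$, and Lemma \ref{lem_graded} applies.
\end{proof}

\begin{lem}\label{lem_leaf}
Let $\{j,1,2,3\}$ be a subdiagram $D_4$ with central vertex $2$. Then $U_{\gamma,j}$ is not smooth for $\gamma=2\epsilon_j+\epsilon_1+2\epsilon_2+\epsilon_3$.
\end{lem}

\begin{proof}
We first describe $Z^\circ_{\gamma'}$. It parametrizes flags of subbundles $F_1\subset F_2\subset F_3\subset\calo^{\oplus4}$ which are standard at $\infty$ and whose successive quotients have degrees $-1,-1,1,1$. Thus $F_2\cong\calo(-1)^{\oplus2}$ and $\calo^{\oplus4}/F_2\cong\calo(1)^{\oplus2}$. So $F_2$ is the image of
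\[
\begin{pmatrix}z-a\\-c\end{pmatrix}
\]
for unique $2\times2$ matrices $a,c$. No constant linear form vanishes on $F_2$, so $c$ is invertible. The quotient map by $F_2$ is $(c,\ z-cac^{-1})$. The subbundle $F_1$ is spanned by the first column of the first matrix, and $F_3$ is the kernel of the last row of the second. Conversely, every such pair $(a,c)$ gives a flag. Hence
\[
Z^\circ_{\gamma'}\cong\gl_2\times\GL_2.
\]
In these terms $Q_1,R_1,Q_2$ depend only on $a$, the polynomials $Q_3,R_3$ depend only on $cac^{-1}$, and
\begin{equation}\label{eq_R2}
Q_2=\det(z-a),\qquad R_2=-\bigl(c\cdot\operatorname{adj}(z-a)\bigr)_{12}.
\end{equation}

Let $C\subset\gl_4$ be the closure of the set $C^\circ$ of semisimple matrices with two eigenvalues of multiplicity two. It is an irreducible cone of dimension $10$. Every $\Phi\in C$ satisfies an equation $Q(\Phi)=0$ with $p=\frac12\operatorname{tr}\Phi$, and $Q$ is a regular function of $\Phi$. Write
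\[
\Phi=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\]
in blocks of size two. If $c$ is invertible, then $Q(\Phi)=0$ is equivalent to
\[
b=-Q(a)c^{-1},\qquad d=p-cac^{-1}.
\]
These formulas give a point of $C^\circ$ whenever $Q$ has distinct roots. So $(Q,a,c)$ identifies $C_c=\{\det c\ne0\}\subset C$ with $T$. Similarly, $(Q,a,g)$ with $g=-b^{-1}$ identifies $C_b=\{\det b\ne0\}$ with $A\times\gl_2\times\GL_2$, and on $C_b$ we have
\[
c=gQ(a).
\]

The complement $C_b\setminus C_c$ is the prime divisor $\{\det Q(a)=0\}=\{\Res(Q,Q_2)=0\}$. We claim that its valuation is $\nu_2$. We have $cac^{-1}=gag^{-1}$ and
\[
Q(a)\operatorname{adj}(z-a)\equiv Q(z)\operatorname{adj}(z-a)\pmod{Q_2}.
\]
By (\ref{eq_R2}), the coordinates defining $\nu_2$ are therefore $Q$ and $\rho(a,g)$. The map $\rho$ is birational, and our divisor dominates $\gl_2\times\GL_2$. This proves the claim. By Lemma \ref{lem_graded},
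\[
O_0=\Gamma(C_b\cup C_c,\calo).
\]

Next, $C\setminus(C_b\cup C_c)$ has codimension at least two in $C$. Indeed, $C\setminus C^\circ$ is contained in the set of sums of a scalar and a matrix of square zero. This set is irreducible of dimension $9$, and $\det c$ does not vanish identically on it. On $C^\circ$, the condition $\det c=0$ gives a vector $v\ne0$ with $v,\Phi v\in\langle e_1,e_2\rangle$. Their span is stable under $\Phi$, so $\langle e_1,e_2\rangle$ meets an eigenspace of $\Phi$. Likewise, $\det b=0$ implies that $\langle e_3,e_4\rangle$ meets an eigenspace. These two conditions on the pair of eigenspaces define divisors in $\Gr(2,4)^2$ without a common component.

Hence $O_0$ is the integral closure of $\calo(C)$. The scaling of $\Phi$ grades it by nonnegative degrees, with $\C$ in degree zero. If $\Spec O_0$ were smooth, then $O_0$ would be a polynomial ring on ten homogeneous generators, and its part of degree one would have dimension at most $10$. But $C$ is stable under conjugation and contains both nonzero scalars and non-scalar matrices. So it spans $\gl_4$, and the sixteen entries of $\Phi$ are linearly independent on it. This is a contradiction.
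\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem_QM} we may work with $Z_\beta$. Clearly (1) implies (2).

Assume (3), and choose $j$ with $\beta_j<\kappa_j$. Since $j$ lies in the support of $\kappa$, all components of $I\setminus\{j\}$ are of type $A$. If $\beta_j=0$, then $Z_\beta$ is a product of zastava spaces of type $A$ by Remark \ref{rem_Levi}, and (1) follows from Theorem \ref{thm_LK} (3) and Lemma \ref{lem_QM}. Otherwise $\beta_j=1$ and $\kappa_j=2$. Then $\alpha_j$ is long, and (1) follows from Theorem \ref{thm_construction}.

For the remaining implication we prove the following statement.
\begin{itemize}
\item[$(*)$] If $S\to A_\kappa$ is \'etale and its image contains the origin, then $Z_\kappa\times_{A_\kappa}S$ has no weakly small resolution.
\end{itemize}
Suppose that $(*)$ fails. By Proposition \ref{prop_chart} and Lemma \ref{lem_descend}, there is a vertex $j$ in the support of $\kappa$ such that $U_{\gamma,j}$ is smooth for all $\gamma\le\kappa$. In types $B,C,F,G$, this contradicts Lemma \ref{lem_short} if $\alpha_j$ is short, and Lemma \ref{lem_long} if it is long. In types $D,E$, it contradicts Lemma \ref{lem_center} if $j$ is the trivalent vertex, and Lemma \ref{lem_leaf} otherwise.

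Now assume (2) and $\beta\ge\kappa$. Pull the resolution back along the \'etale morphism $(Z_\kappa\times Z_{\beta-\kappa})_{\rm disj}\to Z_\beta$, and restrict it to a general fiber over $Z_{\beta-\kappa}$. We obtain a weakly small resolution of $Z_\kappa\times_{A_\kappa}S$, where $S\subset A_\kappa$ consists of the tuples whose roots avoid a finite subset of $\A^1$. After a translation of $z$, the set $S$ contains the origin. This contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Bun}]
Let $B^-$ be an opposite Borel subgroup, and let $T_0=B\cap B^-$. Let $\mathcal Z$ be the open substack of $\overline{\Bun}_B\times_{\Bun_G}\Bun_{B^-}$ on which the two reductions are generically transversal and their degrees differ by $\kappa$. We use two facts from \cite[Sections 2 and 3]{BFGM}. First, $\mathcal Z\to\overline{\Bun}_B$ is smooth on the preimage of a nonempty open substack of $\Bun_{T_0}$. Second, the fibers of $\mathcal Z\to\Bun_{T_0}$ are the twisted zastava spaces of the curve, which are defined by data on the formal neighborhood of the underlying divisor.

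Hence a trivialization of the $T_0$-bundle and an \'etale coordinate near a point of the curve identify an open subset of any fiber with $Z_\kappa\times_{A_\kappa}S$, for some $S$ as in $(*)$. Suppose that a morphism as in the corollary exists. Pull it back to $\mathcal Z$ over a smooth chart of the above open substack, and restrict it to a general fiber. This gives a weakly small resolution of $Z_\kappa\times_{A_\kappa}S$, contradicting $(*)$.
\end{proof}

\end{document}
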